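\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\PG}{PG}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}

\title[On the Honold--Kiermaier Subspace Codes]
  {On the Honold--Kiermaier Subspace Codes and Their Defining Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A plane subspace code in $\PG(6,\F_q)$ is a set of planes no two of
  which have a line in common. Honold and Kiermaier proved that, for
  every prime power $q$, a certain subcode of the lifted Gabidulin
  code can be augmented to a plane subspace code of size
  $q^8+q^5+q^4-q-1$. We give a short, self-contained proof of their
  theorem. The added planes are defined by equations $y^q-y=sx^q$,
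  and the argument needs only root counting and one $3\times 3$
  determinant. The same equations give their extensions of size
  $q^8+q^5+q^4+q^2-q$ and, for $q=2$, of size $329$. For $q=3$ they
  give a code of size $6995$ that can be checked by hand. The
  previous ternary record was $6978$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Fano plane, seven triples cover each pair from a $7$-set
exactly once. Replacing subsets by subspaces, one may ask for a set of
planes of $\PG(6,\F_q)$ that covers each line exactly once. Such a
\emph{$q$-analogue of the Fano plane} would have
$q^8+q^6+q^5+q^4+q^3+q^2+1$ members. Its existence is open for all $q$
(see \cite{kurz26} for a recent account), and this has drawn attention
to the corresponding packing problem.

\begin{definition}
  A \emph{plane subspace code} in $\PG(6,\F_q)$ is a set of
  $3$-dimensional subspaces of a $7$-dimensional $\F_q$-space whose
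  pairwise intersections have dimension at most $1$.
\end{definition}

The name comes from network coding \cite{kk08,skk08}, where codes of
size $q^8$ were obtained by lifting the rank-metric codes of Delsarte
and Gabidulin \cite{delsarte78,gabidulin85}. Working in $\PG(5,\F_q)$,
Honold, Kiermaier and Kurz \cite{hkk15} found that it pays to delete
some planes of a lifted Gabidulin code before adding new ones. Liu and
Honold \cite{lh14} carried this \emph{expurgation-augmentation} method
over to $\PG(6,\F_2)$ and reached the size $329$, first found by Braun
and Reichelt \cite{br14}.

The case of general $q$ is due to Honold and Kiermaier \cite{hk}. Their
main theorem \cite[Th.~3]{hk} provides a code of size
$q^8+q^5+q^4-q-1$ that admits a cyclic group of order $q^4-1$ and whose
planes have at most one point in a fixed solid.\footnote{Statements in
  \cite{hk} are numbered as in the arXiv version.} By adding planes
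that meet this solid in a line they also obtained the sizes
$q^8+q^5+q^4+q^2-q$ for all $q$, $329$ for $q=2$ and, by computer,
$6977$ for $q=3$ \cite[Th.~4]{hk}. Ai, Honold and Liu \cite{ahl16}
extended the method to binary codes in higher dimensions. The binary
record has since risen to $333$ \cite{hkkw19} and the ternary one to
$6978$; cf.\ \cite[Sect.~1]{kurz26}.

The proof of the main theorem in \cite{hk} has several stages. The
lines in the deleted planes are first regrouped into candidate planes.
Collisions between candidates are then analyzed, within one hyperplane
and between different hyperplanes, and shown to be governed by an
invariant $\sigma$. Finally a closed formula for $\sigma$ is derived
and the number of its values is determined.

In this paper we prove the full theorem without these stages. The
starting point is a relation $g(z)^q-g(z)\in\sigma(E)z^q$ that occurs
inside the proof of \cite[Lemma~6]{hk}. We take the equation
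$y^q-y=sx^q$, with $s$ a free parameter, as the \emph{definition} of a
new plane. Solved for $x^q$, it describes part of a second Gabidulin
code, in which the two coordinates have changed roles. Hence the new
planes cannot collide, and counting them amounts to counting the
permitted values of $s$. It remains to compare a new plane with an old
one, which takes a few lines. The codes are those of Honold and
Kiermaier, and we keep much of their notation, but none of their
results is used in our proofs.

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the complete proof
of the main theorem (Theorem~\ref{thm:main}). Section~\ref{sec:ext} is
a supplement on extensions. It yields the sizes $329$, $6995$ and
$q^8+q^5+q^4+q^2-q$ without a computer (Theorem~\ref{thm:ext}). The
computer classification of the largest binary extensions in
\cite[Th.~4(i)]{hk} is not reproved.

Throughout, dimensions are vector space dimensions over $\F_q$, and
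points, lines, planes and solids are subspaces of dimension $1$, $2$,
$3$ and $4$.

\section{Algebraic Preliminaries}\label{sec:prelim}

Let $W\subset\F_{q^4}$ be the kernel of the trace
$\trace(x)=x+x^q+x^{q^2}+x^{q^3}$. It is a plane, and it is invariant
under $x\mapsto x^q$. We need three standard facts.

\begin{enumerate}[(F1)]
\item The map $y\mapsto y^q-y$ on $\F_{q^4}$ has kernel $\F_q$ and
  image $W$. Indeed, the image lies in $W$ and has dimension $3$.
\item For $s\in\F_{q^4}\setminus\F_q$ the set $\{x\in W;\ sx^q\in W\}$
  is a line. This holds because the linear form
  $\trace(sx^q)=\trace(s^{q^3}x)$ is not an $\F_q$-multiple of
  $\trace(x)$.
\item The $(q+1)$-th powers in $\F_{q^4}^\times$ form the subgroup $O$
  of order $(q-1)(q^2+1)$. It contains every $t\neq0$ with $t^q=\pm t$,
  since then $t^{(q-1)(q^2+1)}=(\pm1)^{q^2+1}=1$ in every
  characteristic. In particular $\F_q^\times\subset O$.
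\end{enumerate}
We also fix $\epsilon\neq0$ with $\epsilon^q=-\epsilon$, for instance
$\epsilon=y^q-y$ with $y\in\F_{q^2}\setminus\F_q$. It lies in $W$ and
is unique up to a factor in $\F_q^\times$.

The determinant in the first lemma goes back to Moore \cite{moore96}.

\begin{lemma}\label{lma:moore}
  Let $Z=\langle z_1,z_2\rangle$ be a line in $W$, and put
  \[
    d=z_1z_2^q-z_1^qz_2,\qquad
    M(X)=\begin{vmatrix}
      z_1&z_2&X\\
      z_1^q&z_2^q&X^q\\
      z_1^{q^2}&z_2^{q^2}&X^{q^2}
    \end{vmatrix}.
  \]
  \begin{enumerate}[(i)]
  \item We have $d\neq0$ and $M(X)=dX^{q^2}+(d-d^{q^3})X^q+d^qX$. The
    set of roots of $M$ is $Z$.
  \item For $u\in W$ we have $M(u)^q=-M(u)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Since $z_2/z_1\notin\F_q$, we have $d\neq 0$. Expand along the
  last column. The coefficients of $X^{q^2}$ and $X$ are $d$ and
  $d^q$. That of $X^q$ is $z_1^{q^2}z_2-z_1z_2^{q^2}$, which becomes
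  $d-d^{q^3}$ on substituting $z_i^{q^2}=-z_i-z_i^q-z_i^{q^3}$. The
  $q^2$ elements of $Z$ are roots, and the degree allows no others.

  (ii) Let $R_0,R_1,R_2$ be the rows of the matrix for $X=u$. As
  $z_1,z_2,u$ have trace zero, raising all entries to the $q$-th power
  gives the rows $R_1$, $R_2$, $-R_0-R_1-R_2$. Their determinant is
  $-M(u)$.
\end{proof}

\section{Old Planes and New Planes}\label{sec:main}

The ambient space is $V=W\times\F_{q^4}$, with the distinguished solid
$S=\{0\}\times\F_{q^4}$. Let $\Sigma$ be the group of all maps
$(x,y)\mapsto(x,ry)$, $r\in\F_{q^4}^\times$. The \emph{lifted
  Gabidulin code} $\mathcal{L}$ consists of the planes
\[
  \Gamma_f=\bigl\{(x,f(x));\ x\in W\bigr\},\qquad
  f(X)=aX+bX^q,\quad a,b\in\F_{q^4}.
\]
Two different polynomials of degree at most $q$ agree at no more than
$q$ arguments, so $\mathcal{L}$ is a plane subspace code of size $q^8$.
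Following \cite{hk}, we delete all $\Gamma_f$ with
\begin{equation}\label{eq:deleted}
  f(X)=r(uX^q-u^qX),\qquad r\in\F_{q^4}^\times,\quad
  u\in\F_{q^4}\setminus W.
\end{equation}
Such a polynomial is specified by its root set $\F_qu$ ($q^3$ choices)
and its leading coefficient ($q^4-1$ choices). The remaining \emph{old
  planes} therefore form a code $\mathcal{L}_0$ of size $q^8-q^7+q^3$,
and this code is $\Sigma$-invariant.

The parameter $s$ of the new planes will range over
\[
  A=(\F_{q^4}^\times\setminus O)\cup\F_q^\times.
\]
By (F3), this set is closed under multiplication by $\F_q^\times$ and
has size
\[
  \#A=(q^4-1)-(q-1)(q^2+1)+(q-1)=(q-1)(q^3+q+1).
\]
For every point $\F_qr$ of $\F_{q^4}$ choose a line $Z_r\subset W$ with
$\epsilon\notin Z_r$.\footnote{Thus $Z_{\lambda r}=Z_r$ for
  $\lambda\in\F_q^\times$. In this section the reader may take the same
  line for all $r$. The freedom of choice is used only in
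  Section~\ref{sec:ext}.}

\begin{definition}\label{dfn:new}
  For $r\in\F_{q^4}^\times$ and $s\in A$, the \emph{new plane} $N(r,s)$
  is the space of all $(x,ry)\in V$ satisfying
  \begin{equation}\label{eq:new}
    y^q-y=sx^q
  \end{equation}
  and, in the case $s\in\F_q^\times$, also $x\in Z_r$.
\end{definition}

For $\lambda\in\F_q^\times$ we have $N(\lambda r,s)=N(r,\lambda s)$. So
all new planes are obtained with $r$ in a fixed system $R$ of coset
representatives for $\F_{q^4}^\times/\F_q^\times$.

\begin{lemma}\label{lma:new}
  Each $N(r,s)$ is a plane and meets $S$ in the point $\F_q(0,r)$.
  Different pairs $(r,s)\in R\times A$ give planes with at most one
  common point.
\end{lemma}
\begin{proof}
  By (F1), the projection of $N(r,s)$ to the first coordinate has
  kernel $\F_q(0,r)$. Its image is the line in (F2) if $s\notin\F_q$,
  and the line $Z_r$ otherwise. This proves the first assertion.

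  Every vector $(x,y)\in N(r,s)$ satisfies
  \[
    x^q=g_{r,s}(y),\qquad\text{where }
    g_{r,s}(Y)=s^{-1}\bigl((Y/r)^q-Y/r\bigr).
  \]
  The polynomial $g_{r,s}$ determines its root set $\F_qr$, hence
  $r\in R$, and then also $s$. For two different pairs, the equation
  $g_{r,s}(y)=g_{r',s'}(y)$ thus has at most $q$ solutions $y$. Since
  $y$ determines $x$, the two planes share at most $q$
  vectors.\footnote{Combining liftings of rank-metric codes in two
    opposite coordinate directions is a familiar device; see
    \cite{cp14}, for example.}
\end{proof}

\begin{lemma}\label{lma:oldnew}
  No old plane has a line in common with a new plane.
\end{lemma}
\begin{proof}
  Suppose that $N(r,s)$ shares a line with an old plane. Write the
  latter as $\Gamma_{rf}$ with $f(X)=aX+bX^q$. Then $\Gamma_f$ is old
  too. The common line projects bijectively onto a line $Z\subset W$,
  and $Z=Z_r$ if $s\in\F_q^\times$. By \eqref{eq:new}, the polynomial
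  \[
    f(X)^q-f(X)-sX^q=b^qX^{q^2}+(a^q-b-s)X^q-aX
  \]
  vanishes on $Z$. With $d$ and $M$ as in Lemma~\ref{lma:moore} it
  follows that
  \begin{equation}\label{eq:key}
    f(X)^q-f(X)-sX^q=b^qd^{-1}M(X),
  \end{equation}
  because the difference of the two sides has degree at most $q$ and
  at least $q^2$ roots. Comparing the coefficients of $X$ gives
  $a=-b^qd^{q-1}$. In particular $b\neq0$, as otherwise $f=0$ and
  \eqref{eq:key} would give $s=0$. Putting $u=bd$, we have
  \[
    f(X)=d^{-1}(uX^q-u^qX).
  \]
  Since $\Gamma_f$ was not deleted, $u\in W$. Now evaluate
  \eqref{eq:key} at $u$. Using $f(u)=0$ and $u^q=b^qd^q$ we get
  $sd^{q+1}=-M(u)$, and Lemma~\ref{lma:moore}(ii) yields
  \begin{equation}\label{eq:skew}
    (sd^{q+1})^q=-sd^{q+1}.
  \end{equation}
  By (F3) we have $sd^{q+1}\in O$, and so $s\in A\cap O=\F_q^\times$.
  Then \eqref{eq:skew} reduces to $d^{q^2}=-d$, and
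  Lemma~\ref{lma:moore}(i) gives
  \[
    M(\epsilon)=\epsilon\,(d^{q^3}+d^q)=0.
  \]
  Hence $\epsilon\in Z=Z_r$, contrary to the choice of $Z_r$.
\end{proof}

We have arrived at the theorem of Honold and Kiermaier
\cite[Th.~3]{hk}.

\begin{theorem}\label{thm:main}
  Let $q$ be any prime power, and let $\mathcal{L}_0$ be the code of
  size $q^8-q^7+q^3$ that remains of the lifted Gabidulin code when the
  graphs of the polynomials \eqref{eq:deleted} are deleted. There is a
  set $\mathcal{N}$ of $(q^4-1)(q^3+q+1)$ planes, each meeting $S$ in a
  point, with exactly $(q-1)(q^3+q+1)$ through every point of $S$, such
  that $\mathcal{C}=\mathcal{L}_0\cup\mathcal{N}$ is a plane subspace
  code of size
  \[
    \#\mathcal{C}=q^8+q^5+q^4-q-1.
  \]
  The set $\mathcal{N}$ can be chosen so that $\mathcal{C}$ is
  $\Sigma$-invariant.
\end{theorem}
\begin{proof}
  Let $\mathcal{N}$ be the set of new planes. By Lemma~\ref{lma:new},
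  each of them meets $S$ in a point, and each of the $(q^4-1)/(q-1)$
  points of $S$ is on exactly $\#A=(q-1)(q^3+q+1)$ of them. By
  Lemmas~\ref{lma:new} and~\ref{lma:oldnew}, $\mathcal{C}$ is a plane
  subspace code of size
  \[
    q^8-q^7+q^3+(q^4-1)(q^3+q+1)=q^8+q^5+q^4-q-1.
  \]
  If all lines $Z_r$ are taken equal, then $(x,y)\mapsto(x,ty)$ maps
  $N(r,s)$ to $N(tr,s)$, so $\mathcal{C}$ is $\Sigma$-invariant.
\end{proof}

\begin{remark}
  The link with the description in \cite{hk} is as follows. A candidate
  plane through $\F_q(0,1)$ is there spanned by this point and the
  graph of $f(X)=d^{-1}(uX^q-u^qX)$ over a line $Z\subset W$, where
  $u\notin W$. For this $f$ the identity \eqref{eq:key} holds with
  $s=-M(u)/d^{q+1}$, as one sees by comparing the coefficients of $X$
  and $X^{q^2}$ and the values at $u$. So the candidate satisfies
  \eqref{eq:new}, and $\F_qs$ is the invariant $\sigma(Z+\F_qu)$. Our
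  set $A$ corresponds to the image of $\sigma$ found in
  \cite[Remark~2]{hk}. Because we start from $s$, neither this image
  nor the fibres of $\sigma$ have to be determined.
\end{remark}

\section{Extensions}\label{sec:ext}

Let $\mathcal{C}$ be the code just constructed, for any choice of the
lines $Z_r$. Omitting the $q^4-1$ planes $N(r,s)$ with
$s\in\F_q^\times$ leaves a code $\mathcal{C}_0$ of size $q^8+q^5-q$
that does not depend on this choice. As in \cite[Sect.~6]{hk}, we now
add planes of the form $\F_qx\times L$, where $L$ is a line in
$\F_{q^4}$.

For a line $L=\langle y_1,y_2\rangle$ in $\F_{q^4}$, the point
$\delta(L)=\F_q(y_1y_2^q-y_1^qy_2)$ does not depend on the basis, and
$\delta(rL)=r^{q+1}\delta(L)$. For a point $\F_qx$ of $W$ and
$r\in\F_{q^4}^\times$ put
\[
  L_x=\{y\in\F_{q^4};\ y^q-y\in\F_qx^q\},\qquad
  E(x,r)=\F_qx\times rL_x.
\]
By (F1), $\F_qx\mapsto L_x$ is a bijection from the points of $W$ to
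the lines containing $1$. We have $\delta(L_x)=\F_qx^q$ and
$L_\epsilon=\F_{q^2}$. Moreover,
\begin{equation}\label{eq:stab}
  cL_x=L_x\text{ with }c\notin\F_q
  \quad\Longrightarrow\quad\F_qx=\F_q\epsilon,
\end{equation}
since such a line $L_x$ contains the field $\F_q(c)$ and hence equals
$\F_{q^2}$. The next lemma takes the place of \cite[Lemmas~8--10]{hk}
for our purposes.

\begin{lemma}\label{lma:ext}
  For every point $\F_qx$ of $W$ let $R_x$ be a subset of $R$. Assume:
  \begin{enumerate}[(a)]
  \item the lines $rL_x$, $r\in R_x$, are distinct for distinct pairs
    $(\F_qx,r)$;
  \item for each fixed $\F_qx$, these lines are pairwise skew.
  \end{enumerate}
  Call $r\in R$ \emph{blocked} if $r\in R_x$ for some point $\F_qx$ of
  $Z_r$. Then we obtain a plane subspace code by adding to
  $\mathcal{C}$ all planes $E(x,r)$, $r\in R_x$, and deleting, for each
  blocked $r$, the $q-1$ planes $N(r,s)$ with $s\in\F_q^\times$.
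\end{lemma}
\begin{proof}
  By (a) and (b), two added planes share at most a point. An old plane
  has only one point in $\F_qx\times\F_{q^4}$, so it shares at most a
  point with $E(x,r)$.

  Suppose that an added plane $E(x,r)$ shares a line with $N(t,s)$,
  $t\in R$. This line meets the line $E(x,r)\cap S$ but is not
  contained in $S$. So it is spanned by $(0,t)$ and a vector $(x,ty)$
  with $y^q-y=sx^q$. Then $y\notin\F_q$ and $t\langle1,y\rangle=rL_x$.
  Applying $\delta$ gives $\F_qt^{q+1}sx^q=\F_qr^{q+1}x^q$, whence
  $s\in A\cap O=\F_q^\times$. It follows that $x\in Z_t$ and
  $\langle1,y\rangle=L_x$. Since $\epsilon\notin Z_t$ and $tL_x=rL_x$,
  we conclude from \eqref{eq:stab} that $t=r$. Thus $t$ is blocked and
  $N(t,s)$ has been deleted.
\end{proof}

\begin{theorem}\label{thm:ext}
  \leavevmode
  \begin{enumerate}[(i)]
  \item For $q=2$, the code $\mathcal{C}_0$ is contained in a plane
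    subspace code of size $329$.
  \item For $q=3$, the code $\mathcal{C}_0$ is contained in a plane
    subspace code of size $6995$.
  \item For every $q$, adding the $q^2+1$ planes
    $\F_q\epsilon\times r\F_{q^2}$ to $\mathcal{C}$ gives a plane
    subspace code of size $q^8+q^5+q^4+q^2-q$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  In all three parts let $R_\epsilon\subset R$ represent
  $\F_{q^4}^\times/\F_{q^2}^\times$. The $q^2+1$ lines $r\F_{q^2}$,
  $r\in R_\epsilon$, are pairwise skew, and they block nothing because
  $\epsilon\notin Z_r$. Taking all other $R_x$ empty proves~(iii).

  For (i) and (ii) we list the other sets $R_x$ explicitly.\footnote{The
    field models and the lines $D_j$ below are those of
    \cite[Sect.~6]{hk}, and so are the partial spreads, up to shifts
    and conjugation. The gain for $q=3$ comes from the choice of the
    shifts, their assignment to the points of $W$, and the lines $Z_r$.}
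  Fix a primitive element $\alpha$ and denote the point $\F_q\alpha^i$
  by its exponent $i$ modulo $q^3+q^2+q+1$. Multiplication then becomes
  translation, and $rL_x$ is written $L_x+r$. Since
  $y^q-y=\prod_{\lambda\in\F_q}(y+\lambda)$, a line through the point
  $0$ equals $L_x$ precisely when its exponents have sum $qx$. This
  rule verifies the first two columns of the tables below, including
  the fact that the listed points $x$ lie in $W$.

  Every line we use is a translate $D_j+i$ of one of $q+1$ base lines
  $D_0=\F_{q^2},D_1,\dots,D_q$. Their exponent sums are distinct modulo
  $q+1$, so translates of different base lines are different. For
  $j\neq0$, different $i$ give different translates, by
  \eqref{eq:stab}. The last column of each table lists the $i$ for
  which $D_j+i$ is used. Condition~(a) thus just says that no $i$ is
  repeated for the same $D_j$.

  (i) Let $\alpha^4=\alpha+1$. The base lines are $D_0=\{0,5,10\}$,
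  $D_1=\{0,1,4\}$ and $D_2=\{0,2,8\}$, and $\epsilon$ is the point $0$.
  \[
    \begin{array}{|r|l||l|l|}
      \hline
      x&L_x&R_x&i\\\hline\hline
      10&D_1&4,6,11,13&4,6,11,13\\
      1&D_1-1&1,3,8,10&0,2,7,9\\
      4&D_1-4&5,7,12,14&1,3,8,10\\\hline
      5&D_2&8,12,7,11&8,12,7,11\\
      2&D_2-2&2,6,1,5&0,4,14,3\\
      8&D_2-8&10,14,9,13&2,6,1,5\\\hline
    \end{array}
  \]
  Condition (a) is visible in the last column. In the upper half, (b)
  holds because the differences $\pm1,\pm3,\pm4$ within $D_1$ are not
  among the differences $\pm2,\pm5,\pm6,\pm7$ within $R_x$. The lower
  half is the upper half multiplied by $2$.

  The lines of $W$ through $\epsilon$ are $D_0,D_1,D_2$. Each point
  other than $\epsilon$ is on two of the four remaining lines. So two
  such points meet all four only if they are collinear with $\epsilon$.
  Now each $r$ lies in at most one set $R_x$ from each half of the
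  table. Hence $Z_r$ can be chosen so that $r$ is not blocked, unless
  $r\in R_{10}\cap R_5=\{11\}$. Lemma~\ref{lma:ext} gives a code of
  size $301+5+6\cdot4-1=329$.

  (ii) Let $\alpha^4=\alpha^3+1$. The relations
  \begin{align*}
    \alpha^2+1&=-\alpha^{18},&\alpha+1&=\alpha^{28},&
    \alpha^5+1&=\alpha^{11},\\
    \alpha^2-1&=\alpha^{25},&\alpha-1&=-\alpha^{37},&
    \alpha^5-1&=-\alpha^{19}
  \end{align*}
  give the base lines
  \[
    D_1=\{0,2,18,25\},\quad D_2=\{0,1,28,37\},\quad D_3=\{0,5,11,19\}.
  \]
  Further $D_0=\{0,10,20,30\}$, and $\epsilon$ is the point $20$. The
  sets $R_x$ are the following unions of residue classes.
  \[
    \begin{array}{|r|l||l|l|}
      \hline
      x&L_x&R_x&i\\\hline\hline
      15&D_1&0,1\bmod10&0,1\bmod10\\
      39&D_1-2&5,6\bmod10&3,4\bmod10\\
      31&D_1-18&5,6\bmod10&7,8\bmod10\\
      35&D_1-25&0,1\bmod10&5,6\bmod10\\\hline
      22&D_2&0,2\bmod8&0,2\bmod8\\
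      34&D_2-1&5,7\bmod8&4,6\bmod8\\
      38&D_2-28&5,7\bmod8&1,3\bmod8\\
      26&D_2-37&2,4\bmod8&5,7\bmod8\\\hline
      25&D_3&4,7\bmod10&4,7\bmod10\\
      5&D_3-5&4,7\bmod10&9,2\bmod10\\
      37&D_3-11&2,9\bmod10&1,8\bmod10\\
      13&D_3-19&2,9\bmod10&3,0\bmod10\\\hline
    \end{array}
  \]
  Again (a) is visible in the last column. Condition (b) holds because
  no two points of $D_1$ differ by $0,\pm1\bmod10$, no two points of
  $D_2$ by $0,\pm2\bmod8$, and no two points of $D_3$ by
  $0,\pm3\bmod10$. Now choose
  \[
    Z_r=\begin{cases}
      D_3+34=\{5,13,34,39\}&\text{if }r\equiv0\pmod{10},\\
      D_3+26=\{5,26,31,37\}&\text{if }r\equiv1\pmod{10},\\
      D_1+13=\{13,15,31,38\}&\text{if }r\equiv4\pmod{10},\\
      D_1+37=\{15,22,37,39\}&\text{if }r\equiv7\pmod{10},\\
      D_0+5=\{5,15,25,35\}&\text{otherwise}.
    \end{cases}
  \]
  These five lines lie in $W$ and miss the point $20$. The table shows
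  that $r\notin R_x$ whenever $x\in Z_r$. (For its middle part, note
  that $R_{22},R_{26}$ contain only even exponents and $R_{34},R_{38}$
  only odd ones.) So no $r$ is blocked, and Lemma~\ref{lma:ext} gives a
  code of size $6881+10+8\cdot8+4\cdot10=6995$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The Honold--Kiermaier code is assembled from two families of Gabidulin
type. In one of them $y$ is a linearized polynomial of degree at most
$q$ in $x$, and in the other $x^q$ is such a polynomial in $y$. Within
each family the intersection condition is a bound on the number of
roots. Between the families it follows from the single
identity~\eqref{eq:key}.

The size $6995$ in Theorem~\ref{thm:ext}(ii) equals the upper bound
stated in \cite[Sect.~6]{hk} for ternary extensions of
$\mathcal{C}_0$, whose sharpness was left open there. For $q\geq4$ we
have not determined the best choice of the sets $R_x$ in
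Lemma~\ref{lma:ext}. This is tied to the question, raised in \cite{hk},
of how much of a Singer orbit of lines in $\PG(3,\F_q)$ can be covered
by $q+1$ partial spreads.

\end{document}
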